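\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HQ}{\mathcal{Q}}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Finite generation of Hilbert-Schmidt submodules in $H^2(\D^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo, Izuchi and Yang showed that a submodule of $H^2(\D^2)$ containing $z_1-\varphi(z_2)$, with $\varphi$ a finite Blaschke product, is Hilbert-Schmidt if and only if it is finitely generated. They conjectured the same for every submodule containing a nonzero polynomial. We prove this conjecture, with an explicit bound for the rank. The polynomial may be replaced by any nonzero function holomorphic near the closed bidisk. We also extend their theorem to every $\varphi$ in the closed unit ball of $H^\infty(\D)$.
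\end{abstract}

\section{Introduction}

Let $H^2=H^2(\D^2)$ be the Hardy space over the bidisk. A submodule is a closed subspace $\HM\subseteq H^2$ invariant under multiplication by $z_1$ and $z_2$. It is then invariant under all of $H^\infty(\D^2)$. We write $[f_1,\dots,f_n]$ for the submodule generated by $f_1,\dots,f_n$, and $\rank\HM$ for the least number of generators of $\HM$. Let $R_{z_i}$ be the restriction to $\HM$, and $S_{z_i}$ the compression to $\HM^\perp$, of multiplication by $z_i$. The submodule is called Hilbert-Schmidt if its core operator (\cite{GY04})
$$C_\HM=I-R_{z_1}R_{z_1}^*-R_{z_2}R_{z_2}^*+R_{z_1}R_{z_2}R_{z_1}^*R_{z_2}^*$$
is Hilbert-Schmidt. For $x\in\D^2$ put
$$\fm_x\HM=(z_1-x_1)\HM+(z_2-x_2)\HM,\qquad \ind_x\HM=\dim(\HM\ominus\fm_x\HM),$$
and let $\iota(\HM)=\sup_{x\in\D^2}\ind_x\HM$. Clearly $\iota(\HM)\le\rank\HM$.

Yang \cite{Ya99} conjectured that finitely generated submodules are Hilbert-Schmidt. Luo, Izuchi and Yang \cite{LIY} proved that the two properties are equivalent for submodules containing $z_1-\varphi(z_2)$, where $\varphi$ is a finite Blaschke product. They conjectured that the equivalence holds whenever $\HM$ contains a nonzero polynomial. Zu, Yang and Lu \cite{ZYL} treated $\theta(z_1)-\varphi(z_2)$ for two finite Blaschke products. One half of the conjecture is now known. Wang, Zhao and Zhu \cite{WZZ} showed that a finitely generated submodule containing a nonzero polynomial is Hilbert-Schmidt. Luo, Yang and Zu \cite{LYZ} replaced the polynomial by any nonzero bounded function, and also disproved Yang's conjecture in general. To our knowledge, the other half has remained open. Our main theorem settles it.

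\begin{theorem}\label{main}
Let $p\not\equiv0$ be holomorphic in a neighborhood of $\overline{\D}^2$, and let $\HM$ be a submodule containing $p$. The following are equivalent.\\
(i) $\HM$ is finitely generated.\\
(ii) $\HM$ is Hilbert-Schmidt.\\
(iii) $C_\HM$ is compact.\\
(iv) $\ind_x\HM<\infty$ for every $x\in\D^2$.\\
If they hold and $p$ is a polynomial of degree at most $k$ in each variable, then
$$\iota(\HM)\le\rank\HM\le(4k+1)\,\iota(\HM)+11.$$
\end{theorem}

The same method removes all boundary regularity of $\varphi$ from the theorem of \cite{LIY}.

\begin{theorem}\label{schur}
Let $\theta$ be a finite Blaschke product of degree $k\ge1$, and let $\varphi\in H^\infty(\D)$ with $\|\varphi\|_\infty\le1$. If a submodule $\HM$ contains $\theta(z_1)-\varphi(z_2)$, then conditions (i)--(iv) are equivalent, and $\rank\HM\le k\,\iota(\HM)+5$.
\end{theorem}

In both theorems the new assertions are the implication (ii)$\Rightarrow$(i) and the upper bounds for the rank. In \cite{LIY} this implication comes from the wandering subspace theorem for the Bergman shift (\cite{ARS96,Sh01}). That route is not available for general polynomials. For instance, $[(z_1-z_2)^n]/[(z_1-z_2)^{n+1}]$ is the weighted Bergman space $A^2_{2n}$ (see \cite{FR05}), and the wandering subspace theorem fails in $A^2_\alpha$ for every $\alpha>1$ (\cite{HZ92,LXY}).

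We argue by approximation instead. After dividing by finitely many vectors, a coordinate operator $T$ becomes invertible off a thin set and satisfies $T^n\to0$ strongly. For each $n$ we then divide by a fixed number of further vectors, chosen so that $T^{-n}$ is locally bounded on the quotient, uniformly in $n$. Since $f=T^{-n}T^nf$, these vectors nearly generate any given $f$. A category argument then produces exact generators.

Section 2 contains the lemmas on commuting contractions needed for this plan. In Section 3 we prove both theorems. We also show there that holomorphy across the boundary cannot be weakened to smoothness, and that the rank bound has to grow linearly with $k$.

\section{Generators of Hilbert modules}

By a module we mean a separable Hilbert space $\HH$ with two commuting contractions $T_1,T_2$. We use the same letters for the operators induced on submodules and quotients. A quotient $\HH/\HK$ is identified with $\HK^\perp$, where $T_i^*$ acts by restriction. Thus a lower bound for $(T_i-\lambda)^*$ passes to every quotient.

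In this section $T$ denotes either $T_1$ or $T_2$. For $\lambda\in\D$ let $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$, and let $P_\lambda$ be the orthogonal projection onto $\ker(T-\lambda)^*$. It depends smoothly on $\lambda$ wherever $T-\lambda$ is bounded below. If $\|(T-\lambda)f\|\ge\gamma\|f\|$ for all $f$, then
\begin{equation}\label{proj}
\|(I-P_\lambda)y\|\le\gamma^{-1}\|(T-\lambda)^*y\|,\qquad \|(I-P_\lambda)P_\mu\|\le\gamma^{-1}|\lambda-\mu|.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

The first lemma is a general position argument of Forster--Swan type.

\begin{lemma}\label{baire}
Suppose that for every finite set $X\subset\HH$ and every $\varepsilon>0$ there is $h\in\HH^m$ with $\dist(f,[h])<\varepsilon$ for all $f\in X$. Then $\rank\HH\le m+2$.
\end{lemma}

\begin{proof}
The set $U(f,\varepsilon)=\{g\in\HH^{m+2}:\dist(f,[g])<\varepsilon\}$ is open. By Baire's theorem it suffices to show that it is dense. Given $g\in\HH^{m+2}$, choose $h\in\HH^m$ and an $(m+2)\times m$ polynomial matrix $Q$ such that $\dist(f,[h])<\varepsilon$ and $Qh$ is as close to $g$ as desired.

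The $(m+2)\times m$ matrices of rank less than $m$ form a variety of codimension $3$. Hence there are arbitrarily small constant matrices $B$ such that $Q(x)+B$ has rank $m$ for every $x\in\C^2$. By the Nullstellensatz the maximal minors of $Q+B$ generate the unit ideal, so $Q+B$ has a polynomial left inverse. Therefore $[(Q+B)h]=[h]$, and $(Q+B)h\in U(f,\varepsilon)$.
\end{proof}

The next lemma combines Apostol's triangular representation \cite{Ap76} with a familiar construction of cyclic vectors.

\begin{lemma}\label{eigen}
Suppose that $T-\lambda$ is onto for every $\lambda$ in an open set $\Omega\subseteq\D$. Let $\HE$ be the closed span of the spaces $\ker(T-\lambda)$, $\lambda\in\Omega$. Then $\HE$ is invariant under every operator commuting with $T$, it is generated by one vector, and $T-\lambda$ is invertible on $\HH/\HE$ for all $\lambda\in\Omega$.
\end{lemma}

\begin{proof}
The invariance is clear, and we may assume $\HE\ne0$. Let $R$ be a right inverse of $T-\lambda$ and let $e\in\ker(T-\lambda)$. For $\mu$ near $\lambda$, the vector $(I-(\mu-\lambda)R)^{-1}e$ lies in $\ker(T-\mu)$, and it tends to $e$ as $\mu\to\lambda$. So each eigenvector is a limit of eigenvectors whose eigenvalues avoid any given finite set. Hence $\HE$ is spanned by unit eigenvectors $e_1,e_2,\dots$ with distinct eigenvalues $\lambda_j$.

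Let $\ell_{j,N}$, $j\le N$, be the Lagrange polynomials for $\lambda_1,\dots,\lambda_N$. Choose $c_j>0$ inductively so that $c_{N+1}\le c_N/2$ and $c_{N+1}\sup_\D|\ell_{j,N}|\le c_j/N$ for $j\le N$. Then $e=\sum c_je_j$ satisfies $\|c_j^{-1}\ell_{j,N}(T)e-e_j\|\le2/N$. Thus $\HE=[e]$.

Finally, $(T-\lambda)\HE$ is closed, because $T-\lambda$ is onto and $\HE$ contains its kernel. It contains $\ker(T-\mu)$ for all $\mu\in\Omega\setminus\{\lambda\}$, so it equals $\HE$. Therefore $(T-\lambda)f\in\HE$ implies $f\in\HE$.
\end{proof}

We now give two constructions of vectors that make $T-\lambda$ onto in the quotient. The first gives a crude bound on a whole domain.

\begin{lemma}\label{gauss}
Let $\Omega\subseteq\D$ be open, let $\delta(\lambda)=\dist(\lambda,\C\setminus\Omega)$, and let $k\ge1$. Suppose that for $\lambda\in\Omega$ we have $\|(T-\lambda)f\|\ge c_0\delta(\lambda)^k\|f\|$ and $\dim\ker(T-\lambda)^*\le d$. Then there are $h_0,\dots,h_d\in\HH$ such that
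$$\|(T-\lambda)^*y\|\ge c\,\delta(\lambda)^{6k}\|y\|\qquad(\lambda\in\Omega,\ y\perp h_0,\dots,h_d).$$
\end{lemma}

\begin{proof}
Assume $c_0\le1$ and put $\gamma=c_0\delta^k\le\delta$. The positive operator $\Sigma=\int_\Omega P_\mu\,dA(\mu)$ has finite trace. If $|\mu-\lambda|\le2^{-k-1}\gamma(\lambda)$, then $\gamma(\mu)\ge2^{-k}\gamma(\lambda)$, so $\|(I-P_\mu)P_\lambda\|\le1/2$ by \eqref{proj}. Hence
\begin{equation}\label{cov}
\langle\Sigma y,y\rangle\ge c\,\gamma(\lambda)^2\|y\|^2\qquad(y\in\ran P_\lambda).
\end{equation}
Let $h_0,\dots,h_d$ be independent complex Gaussian vectors in $\HH$ with covariance $\Sigma$. Put $Ly=(\langle y,h_j\rangle)_j\in\C^{d+1}$, and define
$$\sigma(\lambda)=\inf_{y\in\ran P_\lambda,\ \|y\|=1}\|Ly\|,\qquad s(\lambda)=\inf_{\|y\|=1}\big(\|(T-\lambda)^*y\|+\|Ly\|\big),$$
where $\sigma(\lambda)=\infty$ if $P_\lambda=0$.

By \eqref{cov}, $\sigma(\lambda)\ge c\gamma(\lambda)\sigma_{\min}(G)$, where $G$ is a standard complex Gaussian matrix with $d+1$ rows and at most $d$ columns. Now $\sigma_{\min}(G)^{-2}\le\sum_a\rho_a^{-2}$, where $\rho_a$ is the distance from the $a$-th column to the span of the others. Each $\rho_a$ is distributed as the length of a standard Gaussian vector of real dimension at least $4$, so $\mathbb E\rho_a^{-3}\le C$. Thus $\mathbb E\,\sigma(\lambda)^{-3}\le C\gamma(\lambda)^{-3}$.

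Writing $y=P_\lambda y+(I-P_\lambda)y$ and using \eqref{proj}, we get
$$s^{-1}\le(1+\|L\|)\,\gamma^{-1}(1+\sigma^{-1}).$$
By Fubini's theorem we can therefore fix $h_0,\dots,h_d$ with $\int_\Omega\gamma^6s^{-3}\,dA<\infty$. The function $s$ is $1$-Lipschitz, so it has no zero in $\Omega$. If $s(\lambda)\le\delta(\lambda)/2$, integration over the disk with center $\lambda$ and radius $s(\lambda)$ gives $\gamma(\lambda)^6/s(\lambda)\le C$. So in all cases $s\ge c\,\delta^{6k}$.
\end{proof}

The second construction gives a uniform bound on one circle.

\begin{lemma}\label{circle}
Let $1/2\le r<1$, and let $J$ be $\T$ or a finite union of disjoint closed arcs of $\T$. Suppose that for $\lambda\in rJ$ we have $\|b_\lambda(T)f\|\ge c_0\|f\|$ and $\dim\ker(T-\lambda)^*\le d$. Then there is $h\in\HH^d$ with the following property. If $\xi\in J$ is at distance at least $1-r$ from the endpoints of $J$ and $\lambda=r\xi$, then the vectors $P_\lambda h_a$ span $\ran P_\lambda$, and
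$$\|y\|\le C\|b_\lambda(T)^*y\|\qquad(y\perp[h]).$$
The constant $C$ depends only on $c_0$ and $d$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Put $t=1-r$. On $rJ$ the operator $T-\lambda$ is bounded below by $c_0t$. By \eqref{proj}, the derivative of $P=P_{r\zeta}$ along $J$ has norm at most $2/(c_0t)$. Solving $e'=[P',P]e$ on each arc, we obtain an orthonormal basis $\{e_a(\zeta)\}$ of $\ran P_{r\zeta}$ with $\|e_a'\|\le A/t$, where $A=A(c_0)$. If $J=\T$, we make this basis periodic by multiplying it by a one-parameter unitary matrix group whose generator has norm at most $1/2$. Set $e_a(\zeta)=0$ for those $a\le d$ and $\zeta\in\T$ for which it is not yet defined.

Let $m$ be normalized arc length. Let $N=\lfloor B/t\rfloor$, with $B\geq 1$ to be chosen, and define
$$\kappa(z)=\frac1{N+1}\Big(\sum_{j=0}^N(z/r)^j\Big)^2,\qquad h_a=\int_\T\zeta^N\kappa(\bar\zeta T)e_a(\zeta)\,dm(\zeta).$$
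Then $\kappa(r\zeta)=\zeta^N\Phi_N(\zeta)$, where $\Phi_N$ is the Fej\'er kernel. Since $P_\lambda u(T)=u(\lambda)P_\lambda$ for $u$ holomorphic near $\overline\D$, we have
$$P_\lambda h_a=\xi^NP_\lambda(\Phi_N*e_a)(\xi).$$
For $0<\eta\le1$, split the convolution at arc length $\eta t$ from $\xi$. This gives
$$\|(\Phi_N*e_a)(\xi)-e_a(\xi)\|\le A\eta+\frac{2\pi}{B\eta}.$$
Choose $\eta$ and then $B$, depending only on $c_0$ and $d$, so that the right side is at most $1/(2\sqrt d)$. Then
\begin{equation}\label{frame}
\Big(\sum_a|\langle y,h_a\rangle|^2\Big)^{1/2}\ge\tfrac12\|y\|\qquad(y\in\ran P_\lambda),
\end{equation}
which proves the first assertion.

Let $\beta(z)=(1-r^2)^2/(1-\bar\lambda z)^2$ and $g_a=\beta(T)h_a\in[h]$. As $\beta(\lambda)=1$, we have $P_\lambda g_a=P_\lambda h_a$. Since $r^{-N}\le4^B$, for $|z|=1$ we have
$$|\beta(z)\kappa(\bar\zeta z)|\le\frac{Ct^3}{|z-\lambda|^2|z-r\zeta|^2}\le\frac{Ct}{(t+|\xi-\zeta|)^2}.$$
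By von Neumann's inequality and integration in $\zeta$, we get $\|g_a\|\le C$. If $y\perp[h]$, then $\langle P_\lambda y,g_a\rangle=-\langle(I-P_\lambda)y,g_a\rangle$, so \eqref{frame} gives $\|P_\lambda y\|\le C\|(I-P_\lambda)y\|$. Finally, $\|(I-P_\lambda)y\|\le c_0^{-1}\|b_\lambda(T)^*y\|$, because $b_\lambda(T)$ and $T-\lambda$ have the same range.
\end{proof}

The last lemma is a form of the resolvent formula of Sz.-Nagy and Foia\c s \cite[Chapter VI]{SNF}.

\begin{lemma}\label{resolvent}
Let $0<r<1$, and let $J$ be $\T$ or an arc of $\T$. Suppose that $b_\lambda(T)$ is invertible with $\|b_\lambda(T)^{-1}\|\le C_0$ for $\lambda\in rJ$. Then on $rJ$
$$(T-\lambda)^{-1}=T^*(I-\lambda T^*)^{-1}+R(\lambda),\quad\text{where}\quad\int_J|\langle R(r\zeta)f,y\rangle|\,dm(\zeta)\le C_0\|f\|\|y\|.$$
\end{lemma}

\begin{proof}
Let $D=(I-T^*T)^{1/2}$ and $D_*=(I-TT^*)^{1/2}$. Since $I-\lambda T^*=T^*(T-\lambda)+D^2$, the formula holds with $R(\lambda)=(I-\lambda T^*)^{-1}D^2(T-\lambda)^{-1}$. For $S=b_\lambda(T)$, direct computation gives
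\begin{align*}
\|S^{-1}f\|^2-\|f\|^2&=(1-r^2)\|D(T-\lambda)^{-1}f\|^2,\\
\|f\|^2-\|S^*f\|^2&=(1-r^2)\|D_*(I-\lambda T^*)^{-1}f\|^2.
\end{align*}
As $(SS^*)^{-1}-I\le C_0^2(I-SS^*)$, it follows that
$$|\langle R(\lambda)f,y\rangle|\le C_0\|D_*(I-\lambda T^*)^{-1}f\|\,\|D(I-\bar\lambda T)^{-1}y\|.$$
By Parseval's identity, the mean square of the last factor over $r\T$ is $\sum_nr^{2n}\|DT^ny\|^2\le\|y\|^2$. The other factor is estimated in the same way, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Hilbert-Schmidtness and finite generation}

On submodules of $H^2$ and their quotients, $T_i$ is multiplication by $z_i$. For $x\in\D^2$, the fringe operator $F_x$ is multiplication by $z_2-x_2$ on $\HM/(z_1-x_1)\HM$. We need two known results. The first is from \cite{Ya01} (see also \cite[Theorem 3.4]{LIY}), and the second follows from \cite[Propositions 2.2 and 3.7]{LIY}.

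\begin{theorem}[\cite{Ya01,LIY}]\label{known}
Let $\HM$ be a submodule of $H^2$.\\
(a) If $S_{z_1}-\lambda$ or $S_{z_2}-\lambda$ is Fredholm for some $\lambda\in\D$, then $\HM$ is Hilbert-Schmidt.\\
(b) If $C_\HM$ is compact, then $F_x$ is Fredholm for every $x\in\D^2$. In particular, $\fm_x\HM$ is closed and $\ind_x\HM<\infty$.
\end{theorem}

Thus (i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold for every submodule. It remains to prove (iv)$\Rightarrow$(ii), (ii)$\Rightarrow$(i) and the rank bounds. The next two lemmas also hold with the variables interchanged. The passage through $\HM/[p]$ in the first follows \cite{LIY,WZZ}.

\begin{lemma}\label{lower}
Let $p\in\HM\cap H^\infty(\D^2)$ and $\lambda\in\D$. Suppose that some $v\in H^\infty(\D)$ satisfies $v(\lambda)=1$ and
$$|v(z_1)p(z_1,z_2)|\le A|p(\lambda,z_2)|\quad\text{a.e. on }\T^2.$$
Then $\|b_\lambda(T_1)f\|\ge(1+A)^{-1}\|f\|$ on $H^2/[p]$, and hence on $\HM/[p]$.

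Suppose further that $p(\lambda,\cdot)=qu$, where $u$ is invertible in $H^\infty(\D)$ and $q$ is a polynomial of degree at most $k$ with all its zeros in $\D$. If $\ind_{(\lambda,\mu)}\HM\le n<\infty$ at each zero $\mu$ of $q$, then $\dim\ker(T_1-\lambda)^*\le kn$ on $\HM/[p]$, and $\HM$ is Hilbert-Schmidt.
\end{lemma}

\begin{proof}
For $f,g\in H^2$ put
$$w=b_\lambda(z_1)f-pg,\qquad g_1=v(z_1)\,\frac{1-|\lambda|^2}{1-\bar\lambda z_1}\,g(\lambda,z_2).$$
Since $p(\lambda,\cdot)g(\lambda,\cdot)=-w(\lambda,\cdot)$, we have $\|pg_1\|\le A(1-|\lambda|^2)^{1/2}\|w(\lambda,\cdot)\|\le A\|w\|$. Also $g-g_1=b_\lambda(z_1)g_2$ for some $g_2\in H^2$, and $b_\lambda(z_1)(f-pg_2)=w+pg_1$. Hence $\dist(f,[p])\le(1+A)\|w\|$. Taking the infimum over $g$ gives the first assertion.

In particular, $[p]+(z_1-\lambda)\HM$ is closed. The quotient $Y$ of $\HM$ by this submodule is annihilated by $p(\lambda,z_2)$, and hence by $q(z_2)$. On $Y$ we have $\dim\ker(T_2-\mu)^*\le\ind_{(\lambda,\mu)}\HM$, so $\dim Y=\dim\ker q(T_2)^*\le kn$. Thus $T_1-\lambda$ is Fredholm on $\HM/[p]$. By the same argument it is Fredholm on $H^2/[p]$. It is therefore Fredholm on $H^2/\HM$, and Theorem \ref{known}(a) applies.
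\end{proof}

A slicing argument like the one that ends the next proof appears in \cite[Proposition 3.4]{LYZ}.

\begin{lemma}\label{stable}
Let $p\in\HM\cap H^\infty(\D^2)$. Suppose that for almost every $\zeta\in\T$ the function $p(\zeta,\cdot)$ is nonzero and its inner factor is a finite Blaschke product. Then there is $h\in\HM$ such that $T_1^n\to0$ strongly on $\HM/[p,h]$.
\end{lemma}

\begin{proof}
Regard $H^2$ as a subspace of $L^2(\T,H^2(\D))$, and write $f_\zeta=f(\zeta,\cdot)$. Let $\{f_l\}_{l\ge1}$ be dense in the unit ball of $\HM$, and put $h^t=\sum t^lf_l$ for $t\in\D$. For almost every $\zeta$ we have $\sum l^{-2}\|f_{l,\zeta}\|<\infty$. For such $\zeta$, let $L_\zeta$ be the shift invariant subspace of $H^2(\D)$ generated by $p_\zeta$ and all the $f_{l,\zeta}$.

By Beurling's theorem, only finitely many invariant subspaces contain $p_\zeta$. Each of them that does not contain $L_\zeta$ contains $\sum t^lf_{l,\zeta}$ for only countably many $t$. By Fubini's theorem there is $h=h^t$ such that $p_\zeta$ and $h_\zeta$ generate $L_\zeta$ for almost every $\zeta$.

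Let $y\in L^2(\T,H^2(\D))$ be orthogonal to the increasing union $\bigcup_n\bar z_1^{\,n}[p,h]$. For each $j\ge0$, the functions $\zeta\mapsto\langle y_\zeta,z_2^jp_\zeta\rangle$ and $\zeta\mapsto\langle y_\zeta,z_2^jh_\zeta\rangle$ have vanishing Fourier coefficients. So $y_\zeta\perp L_\zeta$ almost everywhere, and $y\perp\HM$. Hence $\HM$ lies in the closure of the union. This says that $\dist(z_1^nf,[p,h])\to0$ for every $f\in\HM$.
\end{proof}

\subsection{Submodules containing a function holomorphic near $\overline\D^2$}
Let $p$ and $\HM$ be as in Theorem \ref{main}. If $\tau\in\T$, then $z_i-\tau$ is cyclic in $H^2$, so dividing $p$ by such a factor does not change $[p]$. After finitely many divisions we may assume that $p(\tau,\cdot)\not\equiv0$ and $p(\cdot,\tau)\not\equiv0$ for all $\tau\in\T$.

Fix $\rho>1$ such that $p$ is holomorphic near $\rho\overline\D^2$. Fix $k\ge1$ such that every slice $p(a,\cdot)$ or $p(\cdot,a)$ with $|a|\le1$ is either identically zero or has at most $k$ zeros in $\rho\overline\D$. Such a $k$ exists by Hurwitz's theorem and compactness, once the finitely many factors $z_i-a$ are set aside. For a nonconstant polynomial, any bound for the degree in each variable will do. If $p$ is constant, then $\HM=H^2$ and there is nothing to prove. Put
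$$\Gamma_1=\{\lambda\in\D:p(\lambda,\tau)=0\text{ for some }\tau\in\T\},$$
and define $\Gamma_2$ symmetrically. Let $\Omega_i=\D\setminus\Gamma_i$, which is open, and let $\delta_i(\lambda)=\dist(\lambda,\Gamma_i\cup\T)$.

We use standard finiteness properties of relatively compact subanalytic sets \cite{BM88}. For a polynomial, semialgebraic sets suffice. The set $\Gamma_i$ has dimension at most one, so it is a finite union of points and arcs of finite length. Consequently
\begin{equation}\label{thin}
\overline{\Gamma_i}\cap\T\text{ is finite},\qquad\int_{|\lambda|<2}\delta_i^{-1/2}\,dA<\infty.
\end{equation}
Also, the regular part of the curve $Z(p)\cap\D^2$, where $Z(p)$ is the zero set of $p$, has finitely many connected components. So this curve has finitely many irreducible components.

\begin{lemma}\label{poly}
For $i=1,2$ and $\lambda\in\Omega_i$, we have on $\HM/[p]$
$$\|b_\lambda(T_i)f\|\ge c\Big(\frac{\delta_i(\lambda)}{1-|\lambda|}\Big)^k\|f\|,\qquad\|(T_i-\lambda)f\|\ge c\,\delta_i(\lambda)^k\|f\|,$$
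and $\dim\ker(T_i-\lambda)^*\le k\,\iota(\HM)$. Moreover, (iv) implies (ii).
\end{lemma}

\begin{proof}
Take $i=1$ and write $\delta=\delta_1(\lambda)$. By Weierstrass preparation and compactness, for each $\tau\in\T$ we can write $p(z,\tau)=u_\tau(z)\prod_j(z-a_j)$, with at most $k$ factors and with $c\le|u_\tau|\le C$ on $\overline\D$. Each $a_j$ lies in $\Gamma_1$ or outside $\D$, so $|\lambda-a_j|\ge\delta$. For $|z|=1$ we also have $|z-\lambda|\ge\delta$. Hence
$$|p(z,\tau)|\le C\,(2|z-\lambda|/\delta)^k\,|p(\lambda,\tau)|.$$
So Lemma \ref{lower} applies with $v(z)=(1-|\lambda|^2)^k/(1-\bar\lambda z)^k$ and $A=C(4(1-|\lambda|)/\delta)^k$. This gives the first inequality, and the second follows from $T_1-\lambda=(I-\bar\lambda T_1)b_\lambda(T_1)$. Since $p(\lambda,\cdot)$ has no zero on $\T$, the remaining assertions follow from the second part of Lemma \ref{lower}.
\end{proof}

\begin{lemma}\label{interior}
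If $\HM$ is Hilbert-Schmidt, then $\iota=\iota(\HM)$ is finite, and there are $\iota+2$ vectors which span $\HM$ modulo $\fm_x\HM$ for every $x\in\D^2$.
\end{lemma}

\begin{proof}
Let $E=\HM\ominus z_1\HM$. Each $f\in\HM$ has a Wold expansion $f=\sum z_1^ne_n$ with $e_n\in E$. Put $\hat f(\lambda)=\sum\lambda^ne_n$. The map $f\mapsto\hat f(\lambda)$ identifies $\HM/(z_1-\lambda)\HM$ with $E$. Define $G(x):E\oplus\C\to E$ by
$$G(x)(e,a)=\widehat{z_2e}(x_1)-x_2e+a\,\hat p(x_1).$$
This family is holomorphic on $\D^2$. It is Fredholm by Theorem \ref{known}(b), and its cokernel is $\HM/(\fm_x\HM+\C p)$.

We claim that $G(x)$ is invertible when $p(x)\ne0$. Write $p-p(x)=(z_1-x_1)p_1+(z_2-x_2)p_2$ with $p_1,p_2\in H^\infty(\D^2)$. For $f\in\HM$,
\begin{equation}\label{indone}
p(x)f-f(x)p=p\,(f-f(x))-(p-p(x))f\in\fm_x\HM,
\end{equation}
so $G(x)$ is onto. If $G(x)(e,a)=0$, then $(z_2-x_2)e+ap=(z_1-x_1)f$ for some $f\in\HM$. Evaluation at $x$ gives $a=0$. Hence $e=(z_1-x_1)g$ and $f=(z_2-x_2)g$ for some $g\in H^2$. Then $p(x)g=pg-p_1e-p_2f\in\HM$. So $e\in(z_1-x_1)\HM$, and $e=\hat e(x_1)=0$. This proves the claim.

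Thus $G$ has index zero. Near any point, choose a finite rank operator $K$ such that $G+K$ is invertible, and put $\Delta=\det(G(G+K)^{-1})$. Changing $K$ multiplies $\Delta$ by a zero-free function. So these determinants define a divisor on $\D^2$, supported on $Z(p)$. If $n$ is its largest multiplicity along the finitely many components of $Z(p)\cap\D^2$, then $\Delta$ divides $p^n$ locally. The order of $\Delta$ at $x$ is at least $\dim\operatorname{coker}G(x)$. Therefore $\ind_x\HM\le1+n\operatorname{ord}_xp$, which is bounded on $\D^2$.

For the second assertion, fix $x^0\in\D^2$ and let $P$ be the projection onto $Y=\HM\ominus\fm_{x^0}\HM$. Put $\partial_x(f,g)=(z_1-x_1)f+(z_2-x_2)g$. On a small closed ball $U$ about $x^0$, the map $(I-P)\partial_x:\HM^2\to\HM\ominus Y$ has a holomorphic right inverse $B_x$. The operator $\pi_x=I-\partial_xB_x(I-P)$ maps $\HM$ into $Y$, is the identity on $Y$, and satisfies $f-\pi_xf\in\fm_x\HM$.

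Consider the tuples $g\in\HM^{\iota+2}$ for which the vectors $\pi_xg_j$ span $Y$ for all $x\in U$. They form an open set. This set is also dense. Indeed, adding vectors of $Y$ to the $g_j$ adds an arbitrary constant matrix to $(\pi_xg_j)_j$, and the matrices of deficient rank have codimension at least $3$. Now cover $\D^2$ by countably many such balls and apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (ii)$\Rightarrow$(i) and the upper bound remain. Let $\HM$ be Hilbert-Schmidt. Put $\HN=\HM/[p]$, $\iota=\iota(\HM)$, $d=k\iota$ and $K=6k$.

\smallskip
\emph{Step 1: reduction to a module with resolvent estimates.}
Divide $\HN$ by the submodule generated by the following vectors:
\begin{itemize}
\item the $\iota+2$ vectors of Lemma \ref{interior};
\item for $i=1,2$, the vector of Lemma \ref{stable} for $T_i$;
\item for $i=1,2$, the $d+1$ vectors of Lemma \ref{gauss} for $T_i$ on $\HN$ and the set $\Omega_i$ (its hypotheses hold by Lemma \ref{poly}).
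\end{itemize}
On the quotient, $T_i-\lambda$ is onto for $\lambda\in\Omega_i$. Next divide by the space $\HE$ of Lemma \ref{eigen} for $T_1$, and then by the corresponding space for $T_2$. The latter space is invariant under $(T_1-\lambda)^{-1}$, so $T_1-\lambda$ stays invertible. We obtain a module $\HH$ such that
\begin{equation}\label{count}
\rank\HM\le\iota+2d+9+\rank\HH,
\end{equation}
and on which the following hold.
\begin{enumerate}
\item[(a)] $p(T_1,T_2)=0$, and $(T_1-x_1)\HH+(T_2-x_2)\HH=\HH$ for every $x\in\D^2$.
\item[(b)] $T_i^n\to0$ strongly for $i=1,2$.
\item[(c)] $T_i-\lambda$ is invertible and $\|(T_i-\lambda)^{-1}\|\le C\delta_i(\lambda)^{-K}$ whenever $|\lambda|\le2$ and $\lambda\notin\Gamma_i\cup\T$.
\end{enumerate}
For $|\lambda|>1$, (c) holds simply because $T_i$ is a contraction. Call a submodule of $\HH$ \emph{rational} if it is invariant under $(T_i-\lambda)^{-1}$ for all $\lambda\in\Omega_i$ and $i=1,2$. Properties (a)--(c) pass, with the same constant, to the quotient by any rational submodule.

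\smallskip
\emph{Step 2: localization on arcs.}
Let $T=T_i$, and let $J\subset\T\setminus\overline{\Gamma_i}$ be a closed arc with endpoints $\alpha\ne\beta$. Put
$$q(\lambda)=(\lambda-\alpha)^K(\lambda-\beta)^K,\qquad W_r=\{s\zeta:r\le s\le2,\ \zeta\in J\}.$$
For $r<1$ close to $1$ we have $\delta_i(\lambda)=\big||\lambda|-1\big|$ on $W_r$. So by (c), $q(\lambda)(\lambda-T)^{-1}$ is bounded on $\partial W_r\setminus\{\alpha,\beta\}$. Define
$$E_{J,n}=\frac1{2\pi i}\int_{\partial W_r}\lambda^{-n}q(\lambda)(\lambda-T)^{-1}\,d\lambda\qquad(n\ge0).$$
By Cauchy's theorem $E_{J,n}$ does not depend on $r$, and
\begin{equation}\label{shift}
E_{J,0}=E_{J,n}T^n.
\end{equation}
These operators commute with $T_1$ and $T_2$. They leave rational submodules invariant, and they act on the corresponding quotients by the same formula. Let $\HS$ be the closed span of the ranges of all the operators $E_{J,0}$, for $i=1,2$. It is a rational submodule. We claim that $\HS=\HH$.

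Suppose that $\HQ=\HH/\HS\ne0$, and work on $\HQ$, where every $E_{J,0}$ vanishes. For $\mu$ in the interior of $W_r$,
$$(\mu-T)\,\frac1{2\pi i}\int_{\partial W_r}\frac{q(\lambda)}{\lambda-\mu}(\lambda-T)^{-1}\,d\lambda=q(\mu)I-E_{J,0}=q(\mu)I.$$
Together with (c), this shows that $\sigma(T_i)\subseteq\overline{\Gamma_i}$.

Let $\Lambda$ be the set of $x\in\C^2$ with $(T_1-x_1)\HQ+(T_2-x_2)\HQ\ne\HQ$. If $x\in\Lambda$, then $x_i\in\overline{\Gamma_i}$ for both $i$. By (a), also $p(x)=0$ and $x\notin\D^2$. So some coordinate $x_i$ lies in the finite set $\overline{\Gamma_i}\cap\T$, and $p(x)=0$ leaves finitely many values for the other coordinate. Hence $\Lambda$ is finite.

By the projection property of the joint approximate point spectrum \cite{Bu71}, applied to $(T_1^*,T_2^*)$, every $\lambda$ for which $T_i-\lambda$ is not onto is the $i$-th coordinate of a point of $\Lambda$. This includes all boundary points of $\sigma(T_i)$. Therefore $\sigma(T_i)$ is finite.

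The function $\|(T_i-\lambda)^{-1}\|^{1/(2K)}$ is subharmonic off $\sigma(T_i)$. By (c) and \eqref{thin} it is integrable on $\{|\lambda|<2\}$. The submean value inequality bounds it by $C\dist(\lambda,\sigma(T_i))^{-2}$ near $\sigma(T_i)$. So the resolvent has only poles, and each $T_i$ satisfies a nonzero polynomial equation. It follows that $T_1^*$ and $T_2^*$ have a common eigenvector $y\ne0$, say $T_i^*y=\bar x_iy$. Then $x\in\Lambda$, so $|x_i|=1$ for some $i$. Thus $|\langle T_i^ny,y\rangle|=\|y\|^2$ for all $n$, which contradicts (b). This proves the claim.

\smallskip
\emph{Step 3: approximation by $2d$ generators.}
Fix finitely many arcs $J$ as in Step 2. For $i=1,2$ choose $J_i^*\subseteq\T\setminus\overline{\Gamma_i}$, equal to $\T$ or to a finite union of disjoint closed arcs, whose interior contains the chosen arcs belonging to $T_i$. Let $r=1-1/n$ with $n$ large. Then $\delta_i(\lambda)=1-|\lambda|$ on $rJ_i^*$. By Lemma \ref{poly}, we may apply Lemma \ref{circle} to $T_i$ on $\HN$ and the set $J_i^*$, with constants independent of $n$.

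Let $\HK_n$ be the rational submodule of $\HH$ generated by the images $h_1,\dots,h_{2d}$ of the resulting vectors. Let $J$ be one of the chosen arcs, belonging to $T=T_i$. On $\HH/\HK_n$ the operator $b_\lambda(T)$ is invertible for $\lambda\in rJ$ by (c), and $\|b_\lambda(T)^{-1}\|\le C$ by Lemma \ref{circle}. We show that
\begin{equation}\label{key}
\|E_{J,n}\|\le C\quad\text{on }\HH/\HK_n,
\end{equation}
with $C$ independent of $n$.

On $W_r$ we have $|\lambda^{-n}|\le4$. By (c), the two radial sides and the outer arc of $\partial W_r$ contribute a bounded amount to $E_{J,n}$. On the inner arc $rJ$ we use Lemma \ref{resolvent}. The term $R(\lambda)$ contributes a bounded amount. The other term contributes a fixed multiple of $\psi(T^*)$, where
$$\psi(z)=\int_{rJ}\lambda^{-n}q(\lambda)\frac{z}{1-\lambda z}\,d\lambda$$
is holomorphic near $\overline\D$. For $z\in\T\setminus\{\bar\alpha,\bar\beta\}$, move the path of integration to the other three sides of $W_r$. On those sides $|q(\lambda)|\le C\big||\lambda|-1\big|\le C|1-\lambda z|$. The only possible residue is at $\lambda=\bar z$, and it has modulus $|q(\bar z)|$. Hence $|\psi|\le C$ on $\T$, and von Neumann's inequality gives \eqref{key}.

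By \eqref{shift}, \eqref{key} and (b), for every $g\in\HH$
$$\dist(E_{J,0}\,g,\HK_n)\le C\|T^ng\|\longrightarrow0.$$
Since $\HS=\HH$, every finite subset of $\HH$ lies arbitrarily close to some such $\HK_n$. Passing to a common denominator, we see that every finite subset of $\HK_n$ lies arbitrarily close to a submodule of the form
$$\big[\,u_1(T_1)^{-1}u_2(T_2)^{-1}h_j:1\le j\le2d\,\big],$$
where $u_i$ is a polynomial with zeros in $\Omega_i$. Lemma \ref{baire} now gives $\rank\HH\le2d+2$. By \eqref{count},
$$\rank\HM\le\iota+4d+11=(4k+1)\iota+11.\qedhere$$
\end{proof}

\subsection{Submodules containing $\theta(z_1)-\varphi(z_2)$}
Here the lower bound is uniform on the whole disk, so no localization is needed.

\begin{proof}[Proof of Theorem \ref{schur}]
Let $p=\theta(z_1)-\varphi(z_2)$. If $\varphi$ is a unimodular constant, then $p$ is an outer function of $z_1$ and $\HM=H^2$. So assume $\varphi(\D)\subseteq\D$. Fix $\mu\in\D$, and put $a=\varphi(\mu)$ and $v=(1-|a|^2)/(1-\bar a\varphi)$. Then $v(\mu)=1$, and almost everywhere on $\T^2$
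$$|v(z_2)p|=|1-\bar a\theta(z_1)|\,\big|b_a(\theta(z_1))-b_a(\varphi(z_2))\big|\le2|\theta(z_1)-a|=2|p(z_1,\mu)|.$$
Also, $\theta-a$ is a polynomial of degree $k$ with zeros in $\D$, multiplied by an invertible element of $H^\infty(\D)$.

Assume (iv), and apply Lemma \ref{lower} with the variables interchanged. It shows that $\HM$ is Hilbert-Schmidt. It also shows that $T=T_2$ on $\HN=\HM/[p]$ satisfies $\|b_\mu(T)f\|\ge\|f\|/3$ for all $\mu\in\D$, and that $d=\dim\ker(T-\mu)^*$ is finite and at most $k\,\iota(\HM)$. By continuity of the Fredholm index, $d$ does not depend on $\mu$. It remains to show that $\rank\HM\le d+5$.

Let $n\ge2$ and $r=1-1/n$, and take $h\in\HN^d$ from Lemma \ref{circle} with $J=\T$. The spaces $\HN/(T-\mu)\HN$ form a holomorphic vector bundle of rank $d$ over $\D$. The vectors $h_j$ define a holomorphic section $h_1\wedge\dots\wedge h_d$ of its determinant bundle, with no zero on $r\T$. Suppose that this section vanishes at some $\mu_0$ with $|\mu_0|<r$. Then a nontrivial linear combination of the $h_j$ equals $(T-\mu_0)g$ for some $g\in\HN$. Replace by $g$ one of the $h_j$ occurring in this combination. The new tuple generates a submodule containing $[h]$, and the section is divided by a constant multiple of $\mu-\mu_0$. After finitely many such steps, $T-\mu$ is onto on $\HN/[h]$ for all $\mu$ in a neighborhood $\Omega$ of $r\overline\D$.

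By Lemma \ref{stable} there is $h_0\in\HM$, independent of $n$, such that $T^j\to0$ strongly on $\HH=\HM/[p,h_0]$. Divide $\HH$ by the image of $[h]$, and then by the space $\HE$ of Lemma \ref{eigen}. The result is $\HH/\HK_n$, where $\HK_n$ has $d+1$ generators. On this quotient $T-\mu$ is invertible for $|\mu|\le r$, and $\|b_\mu(T)^{-1}\|\le C$ for $|\mu|=r$. By Lemma \ref{resolvent},
$$T^{-n}=\frac1{2\pi i}\int_{r\T}\mu^{-n}(T-\mu)^{-1}\,d\mu=T^{*n}+\frac1{2\pi i}\int_{r\T}\mu^{-n}R(\mu)\,d\mu$$
has norm at most $1+4C$ there. Hence $\dist(f,\HK_n)\le(1+4C)\|T^nf\|\to0$ for every $f\in\HH$. Lemma \ref{baire} gives $\rank\HH\le d+3$, so $\rank\HM\le d+5$.
\end{proof}

\subsection{Two examples}
Let $\sigma_t(z)=\exp\big(-t\frac{1+z}{1-z}\big)$. For $t_0\ge t_1\ge\dots\ge0$, consider the inner sequence based submodule (\cite{SY07})
$$\HM=\bigoplus_{j\ge0}z_1^j\,\sigma_{t_j}(z_2)H^2(\D).$$
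It contains the bounded zero-free function $\sigma_{t_0}(z_2)$. So $S_{z_2}$ is invertible, and $\HM$ is Hilbert-Schmidt by Theorem \ref{known}(a). By \eqref{indone} we have $\iota(\HM)=1$. As a module over $\C[z_2]$,
$$\HM/z_1\HM\cong H^2(\D)\oplus\bigoplus_{j\ge1}H^2(\D)/\sigma_{t_{j-1}-t_j}H^2(\D).$$
If $n$ of the differences $t_{j-1}-t_j$ are at least $\varepsilon>0$, this module maps onto the direct sum of $n+1$ copies of $H^2(\D)/\sigma_\varepsilon H^2(\D)$. That sum has cyclic multiplicity $n+1$ (\cite[Chapter X]{SNF}), so $\rank\HM\ge n+1$.

For $t_j=\max(k-j,0)$, the submodule contains $z_1^k$ and has rank at least $k+1$. So the upper bound in Theorem \ref{main} has to grow linearly with the degree, even when $\iota(\HM)=1$.

For $t_j=2^{-j}$, the submodule is Hilbert-Schmidt and not finitely generated. It contains the function $\sigma_1(z_2)\exp(-(1-z_2)^{-1/2})$, which is $C^\infty$ on $\overline\D^2$. So Theorem \ref{main} fails if $p$ is only assumed holomorphic in $\D^2$ and smooth up to the boundary.

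\medskip
We do not claim that the numerical constants in the rank bounds are optimal. The proof of Theorem \ref{schur} uses $\|\varphi\|_\infty\le1$ in an essential way, and we leave the following case open.

\medskip
{\bf Question.} Let $\varphi\in H^\infty(\D)$ with $\|\varphi\|_\infty>1$. Is every Hilbert-Schmidt submodule containing $z_1-\varphi(z_2)$ finitely generated?

\end{document}
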